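\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sign}{\operatorname{sign}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{defn}[theo]{Definition}

\begin{document}

\title{Oriented Anosov hypersurfaces in a symplectic four-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a closed hypersurface whose characteristic flow is Anosov, with orientable invariant bundles, cannot be displaced in a symplectically aspherical four-manifold, closed or Liouville. We also show that $\CP^2$ contains no such hypersurface. No contact type or stability hypothesis is made. Both results come from a refinement of the almost existence theorem, valid in every dimension: in such manifolds, almost every displaceable energy level carries a closed orbit whose linearized return map $P$ satisfies $\det(I-P)\geq 0$.
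\end{abstract}

\maketitle

\section{Introduction and main results}

Consider a connected symplectic manifold $(W^{2n},\omega)$ and a proper submersion $K$ from an open subset of $W$ onto an interval containing $0$. We write $M_t=\{K=t\}$ and $M=M_0$. Let $Y$ be the Hamiltonian vector field of $K$ and $\varphi_\tau$ its flow. Throughout, $W$ is of one of the following three types:
\begin{itemize}
\item[(A)] $W$ is closed, and $\omega$ and $c_1$ vanish on $\pi_2(W)$;
\item[(L)] $W$ is the completion of a Liouville domain, and $c_1$ vanishes on $\pi_2(W)$;
\item[(P)] $W=\CP^n$ with the Fubini--Study form.
\end{itemize}
To state the results we need two definitions.

\begin{defn}
The hypersurface $M$ is \emph{Anosov} if the flow $\varphi$ is Anosov on $M$, with splitting $TM=\R Y\oplus E^s\oplus E^u$. It is \emph{oriented Anosov} if, in addition, $E^u$ is orientable.
\end{defn}

These conditions depend only on $M$, since changing $K$ reparametrizes the flow. The form $\omega$ identifies $E^s$ with the dual of $E^u$, so the two bundles are orientable together.

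Let $c(H)$ be the spectral invariant of the fundamental class of $W$; it is recalled below. For $W$ closed, put $\zeta(H)=\lim_{s\to\infty}c(sH)/s$.

\begin{defn}
A compact set is \emph{displaceable} if some compactly supported Hamiltonian isotopy moves it off itself. For $W$ closed, $M$ is \emph{heavy} if $\zeta(H)\geq\min_M H$ for every $H\in C^\infty(W)$ \cite{EP2}.
\end{defn}

Herman \cite{He} asked whether a compact energy level in $\R^{2n}$ can be Anosov. Macarini and Paternain \cite{MP} obtained obstructions for hypersurfaces of contact type. They observed that orientability fixes the parity of the indices of the closed orbits, so that the differential of positive equivariant symplectic homology vanishes. However, an Anosov hypersurface need not be of contact type, nor even stable \cite{CFP,MeP}.

Recently Beiner \cite{Be} constructed Anosov hypersurfaces in every symplectic four-manifold. His examples are not oriented. He proposed to restrict Herman's question to oriented flows, and gave an obstruction to these using embedded contact homology. We make no claim of novelty for $W=\R^4$.

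Every compact subset of $\R^4$ is displaceable and embeds in a large $\CP^2$. This suggests two more general problems. Can an oriented Anosov hypersurface be displaceable? Can it lie in $\CP^2$? We prove the following theorem.

\begin{theo}\label{thm:anosov}
Let $W$ have dimension four.

(1) In cases (A) and (L), an oriented Anosov hypersurface is not displaceable. In case (A) it is heavy.

(2) There is no oriented Anosov hypersurface in $\CP^2$.
\end{theo}

Orientability cannot be omitted. Some closed non-orientable surfaces of negative Euler characteristic have Lagrangian embeddings in an arbitrarily small Darboux ball \cite{Gi}. Their small cosphere bundles, for a hyperbolic metric, are displaceable Anosov hypersurfaces; compare \cite{Be}.

Nor can (1) be replaced by non-existence. If $(\Sigma,\sigma)$ is a closed oriented hyperbolic surface, the small cosphere bundles of the diagonal in $(\Sigma\times\Sigma,\sigma\oplus-\sigma)$ are oriented Anosov.

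\begin{cor}\label{cor:product}
Let $\Sigma$ be a closed surface of positive genus with an area form. Then $\Sigma\times\R^2$ contains no oriented Anosov hypersurface.
\end{cor}

\noindent Proof of Corollary \ref{cor:product}:

A compact hypersurface lies in $\Sigma\times D$ for some disc $D$. Embed $D$ as a displaceable disc in a torus of large area. The hypersurface is then displaceable in $\Sigma\times T^2$, which is of type (A). \qed

\medskip
Theorem \ref{thm:anosov} follows from a statement which involves neither uniform hyperbolicity nor the dimension. By a \emph{closed orbit} we mean a pair $(x,\tau)$ with $\tau\neq0$ and $\varphi_\tau(x)=x$. The period $\tau$ may be negative and need not be minimal. We write $P=P(x,\tau)$ for the map induced by $d\varphi_\tau$ on $T_xM_t/\R Y$, where $t=K(x)$.

\begin{defn}
We denote by $B$ the set of values $t$ such that every closed orbit on $M_t$ which is contractible in $W$ satisfies $\det(I-P)<0$.
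\end{defn}

In dimension four this inequality says that $P$ has two distinct positive eigenvalues. A level without contractible closed orbits belongs to $B$. We shall see in Section \ref{sec:family} that $B$ is a Borel set.

\begin{theo}\label{thm:density}
Let $W$ be of type (A), (L) or (P), of any dimension. Suppose that $0$ is a Lebesgue density point of $B$. Then
$$\liminf_{s\to\infty}\frac{c(sF)}{s}\geq1$$
for every smooth compactly supported $F\geq0$ which equals $1$ near $M$. In particular $M$ is not displaceable, and it is heavy when $W$ is closed.
\end{theo}

\begin{cor}\label{cor:almost}
Suppose that every level $M_t$ is displaceable, or that $W=\CP^n$. Then almost every level carries a closed orbit, contractible in $W$, with $\det(I-P)\geq0$. In dimension four, this orbit is elliptic, parabolic, or hyperbolic with negative eigenvalues.
\end{cor}

\noindent Proof of Corollary \ref{cor:almost}:

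If $B$ has positive measure, it has two distinct density points $t$ and $t'$. Theorem \ref{thm:density} applies to $K-t$ and to $K-t'$. Thus $M_t$ is not displaceable, which settles the first case.

In $\CP^n$, both $M_t$ and $M_{t'}$ are heavy. Take $F$ equal to $1$ on $M_t$ and to $0$ on $M_{t'}$. Then $\zeta(F)\geq1$ and $\zeta(-F)\geq0$. This contradicts property (S3) below, which gives $\zeta(F)+\zeta(-F)=0$. \qed

\medskip
Without the condition on $P$, Corollary \ref{cor:almost} is the almost existence theorem. It is due to Hofer--Zehnder \cite{HZ} and Struwe \cite{St} in $\R^{2n}$, to Hofer--Viterbo \cite{HV} in $\CP^n$, and to Schlenk \cite{Sc} for displaceable levels.

Our proof combines the parity observation of \cite{MP} with Struwe's idea of differentiating a monotone minimax value. We differentiate an $S^1$-equivariant spectral invariant, of the kind studied in \cite{GG}, along a family of Hamiltonians of slope $L$. The sign of $\det(I-P)$ prevents orbits of period appreciably smaller than $L$ from carrying the invariant. The invariant therefore grows almost as fast as the maximum of the Hamiltonian. No relation between action and period is needed, which is why stability can be dispensed with.

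Let us mention what is not proved here. We do not treat other closed manifolds, such as $S^2\times S^2$ or a K3 surface. There a constant orbit with a non-trivial capping could carry the invariant. Theorem \ref{thm:anosov} extends to all dimensions divisible by four (Remark \ref{rem:higher}), but our argument gives no information on oriented Anosov hypersurfaces in the other dimensions.

\bigskip
\centerline{Recollections and preliminaries}
\bigskip

Coefficients are in $\C$, and all Hamiltonians are autonomous. We use the convention $\iota_{X_H}\omega=-dH$ and write $\psi_H$ for the time-one map. A contractible one-periodic orbit $x$ with a capping disc $w$ has action
$$\mathcal A_H(x,w)=\int_0^1H(x(\theta))\,d\theta-\int w^*\omega .$$
The set $\Spec(H)$ of these actions is closed and has measure zero.

The Conley--Zehnder index $\mu$ is normalized to equal the Morse index at a non-degenerate critical point of a $C^2$-small Hamiltonian. For a non-degenerate symplectic path ending at $\Psi$ we then have \cite{SZ}
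\begin{equation}\label{eq:sign}
(-1)^\mu=\sign\det(I-\Psi).
\end{equation}
For a possibly degenerate orbit, $\mu_-$ denotes the least index of a small non-degenerate perturbation of its linearized flow. It is attained by following this flow, for a short time, by the flow of any positive definite quadratic form.

In case (P), let $\lambda$ be the area of a line. A recapping which raises the action by $m\lambda$ raises the index by $2m(n+1)$. In the other cases we put $\lambda=\infty$.

In case (L), Hamiltonians have compact support. As usual, we add to them a fixed function which vanishes on a large Liouville domain and decreases with small slope outside it. This creates no non-constant one-periodic orbit, and we omit it from the notation. The fundamental class is then taken relative to the end.

The number $c(H)$ is the infimum of the values $\alpha$ for which $[W]$ has zero image in the Floer homology $HF_{2n}^{(\alpha,\infty)}(H)$. We shall use the following facts \cite{Sch,FS,EP1,EP2}.
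\begin{itemize}
\item[(S1)] The invariant $c$ is monotone. For $W$ closed, $\zeta$ is monotone and positively homogeneous, and $\zeta(H+r)=\zeta(H)+r$ for $r\in\R$.
\item[(S2)] If the support of $F$ is displaceable, then $\sup_{s>0}c(sF)<\infty$.
\item[(S3)] On $\CP^n$, the sum $c(H)+c(-H)$ is bounded independently of $H$.
\end{itemize}

For $\alpha<\beta\leq\infty$ outside $\Spec(H)$, let $E_*^{(\alpha,\beta)}(H)$ be the filtered $S^1$-equivariant Floer homology, given by the Borel construction for the rotation of loops. We refer to \cite{Vi,BO1,BO2} and, for autonomous Hamiltonians and local groups, to \cite[Section 2]{GG}. We recall the properties that we need.
\begin{itemize}
\item[(E1)] There are long exact sequences for $\alpha<\beta<\gamma$, natural maps $HF^{(\alpha,\beta)}(H)\to E^{(\alpha,\beta)}(H)$, and continuation maps $E^{(\alpha,\beta)}(H)\to E^{(\alpha,\beta)}(H')$ for $H\geq H'$. These maps are compatible with one another. Adding a constant to $H$ translates the filtration.
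\item[(E2)] If $H$ is $C^2$-small and $|\alpha|<\lambda/2$, then
$$E_*^{(\alpha,\lambda/2)}(H)\cong H_*(W,\{H<\alpha\})\otimes H_*(\CP^\infty).$$
The map from $HF$ is the tensor product with the class of a point.
\item[(E3)] Suppose that the capped orbits with action in $[\alpha,\beta]$ all have the same action and form finitely many disjoint, compact, isolated, rotation invariant sets. Then $E^{(\alpha,\beta)}(H)$ is the direct sum of the local groups of these sets. If $\mu_-\geq k$ on such a set, its local group vanishes in degrees less than $k$.
\item[(E4)] Suppose that $x$ is a non-constant orbit and that $\ker(d\psi_H-I)$ has dimension one along $x$. Then the circle of time shifts of $x$ is isolated, and its local group vanishes in all degrees other than $\mu_-(x)$. We call such an orbit \emph{transversally non-degenerate}.
\end{itemize}

These references work in the aspherical setting. The constructions are the same on $\CP^n$, with capped orbits as generators. Indeed, they use only moduli spaces of dimension at most one, and monotonicity bounds the energy on these spaces. A sphere bubble lowers the expected dimension by at least $2(n+1)$, so none occurs. Moreover, for $\alpha$ finite, each degree contains only finitely many generators of action greater than $\alpha$.

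\begin{defn}
We denote by $e(H)$ the infimum of the values $\alpha\notin\Spec(H)$ for which $[W]$ has zero image in $E_{2n}^{(\alpha,\infty)}(H)$.
\end{defn}

\begin{prop}\label{prop:selector}
(1) We have $e\leq c$. The function $e$ is monotone and $1$-Lipschitz for the uniform norm.

(2) We have $e(0)\geq0$. If $H\geq0$ is not identically zero, then $e(H)>0$.

(3) If $\alpha<e(H)<\beta$ and $\alpha,\beta\notin\Spec(H)$, then $E_{2n}^{(\alpha,\beta)}(H)\neq0$.
\end{prop}

\noindent Proof of Proposition \ref{prop:selector}:

Part (1) follows from (E1).

For (2), monotonicity allows us to replace $H$ by a small positive multiple. Take $\alpha\notin\Spec(H)$ slightly less than $\max H$. By (E2), the class $[W]$ is non-zero in $E_{2n}^{(\alpha,\lambda/2)}(H)$. In case (P), all generators of action greater than $\lambda/2$ have degree at least $2n+2$. Hence $E_{2n+1}^{(\lambda/2,\infty)}(H)=0$, and the class remains non-zero in $E_{2n}^{(\alpha,\infty)}(H)$. In all cases we obtain $e(H)\geq\max H$ for small $H$, which proves (2).

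For (3), the image of $[W]$ in $E_{2n}^{(\alpha,\infty)}(H)$ is non-zero and maps to zero in $E_{2n}^{(\beta,\infty)}(H)$. By exactness it comes from $E_{2n}^{(\alpha,\beta)}(H)$. \qed

\section{Parity of the index of a closed orbit}\label{sec:parity}

Let $(x,\tau)$ be a closed orbit of $Y$ on $M_t$ with $\det(I-P)\neq0$. The map $d\varphi_\tau$ fixes $Y$, preserves $dK$, and induces $P$ on $\ker dK/\R Y$. Its generalized eigenspace $N$ for the eigenvalue $1$ is therefore a symplectic plane containing $Y$. The symplectic orthogonal $N^\omega$ is invariant and lies in $T_xM_t$. On $N^\omega$, the map $d\varphi_\tau$ is conjugate to $P$.

Choose $Z\in N$ with $dK(Z)=1$, so that $\omega(Z,Y)=1$. Then
\begin{equation}\label{eq:shear}
d\varphi_\tau Z=Z+b\,Y .
\end{equation}
The number $b=b(x,\tau)$ does not depend on the choice of $Z$. It is continuous on the set of closed orbits with $\det(I-P)\neq0$.

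By the implicit function theorem, the closed orbits near $(x,\tau)$ form, up to time shift, a smooth family $(x(t),\tau(t))$ parametrized by the level. Differentiating $\varphi_{\tau(t)}(x(t))=x(t)$ and projecting on $N$ gives
\begin{equation}\label{eq:period}
\tau'(t)=-b .
\end{equation}

Now let $H=h\circ K$. The non-constant one-periodic orbits of $H$ on $M_t$ are the closed orbits of $Y$ with $\tau=h'(t)$.

\begin{prop}\label{prop:parity}
Let $(x,\tau)$ be such an orbit, contractible and with $\det(I-P)\neq0$. Put $\kappa=h''(t)+b$. The orbit is transversally non-degenerate if and only if $\kappa\neq0$. In that case, for every capping,
$$(-1)^{\mu_-}=\sign\big(\kappa\det(I-P)\big).$$
\end{prop}

\noindent Proof of Proposition \ref{prop:parity}:

We have $\psi_H(y)=\varphi_{h'(K(y))}(y)$. Hence, at $x$,
$$d\psi_H=d\varphi_\tau+h''(t)\,dK\otimes Y .$$
This map preserves $N\oplus N^\omega$ and is conjugate to $P$ on $N^\omega$. By \eqref{eq:shear}, its matrix on $N$ in the basis $(Z,Y)$ is
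$$S=\begin{pmatrix}1&0\\ \kappa&1\end{pmatrix}.$$
This proves the first assertion.

Let $(p,q)$ be the coordinates in this basis, so that $\omega=dp\wedge dq$ on $N$. To compute $\mu_-$, we use the sum of $(p^2+q^2)/2$ and of a positive definite form on $N^\omega$. On $N$ its flow is given by $\dot p=-q$, $\dot q=p$. At time $\epsilon>0$ it is the rotation $R_\epsilon$ of angle $\epsilon$, and
$$\det(I-R_\epsilon S)=2-\operatorname{tr}(R_\epsilon S)=2-2\cos\epsilon+\kappa\sin\epsilon .$$
For small $\epsilon$ this has the sign of $\kappa$. On $N^\omega$ the perturbation does not change the sign of $\det(I-P)$. The result follows from \eqref{eq:sign}. \qed

\section{A monotone family of Hamiltonians}\label{sec:family}

Fix $a_0>0$ such that $[-a_0,a_0]$ lies in the range of $K$. Since $Y$ does not vanish, there is $T_0>0$ such that $|\tau|\geq T_0$ for all closed orbits in $\{|K|\leq a_0\}$.

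For $L>0$, the contractible closed orbits with $|K(x)|\leq a_0$ and $|\tau|\leq L$ form a compact set. So do those among them with $\det(I-P)\geq0$. Let $B_L$ be the set of $t\in(-a_0,a_0)$ whose level carries no orbit of the latter kind. Then $B_L$ is open, and $B\cap(-a_0,a_0)$ is the intersection of the sets $B_L$ for integer $L$. The same argument on any compact interval shows that $B$ is Borel.

In the rest of this section we fix $0<a<a_0$, $0<\delta<1$, $L>0$, and a non-empty compact set
$$Q\subset\{\sigma\in(0,a):\ \sigma\in B\ \hbox{and}\ -\sigma\in B\}.$$
We make the following choices, in this order.

\medskip
(i) Choose $\eta>0$ with $2\eta<\min Q$ such that the closed $\eta$-neighbourhood of $Q\cup(-Q)$ lies in $B_L$. Denote by $V$ the open $\eta$-neighbourhood. By compactness there is a constant $C$ such that $|b|\leq C$ for all contractible closed orbits with $K(x)\in\overline V$ and $|\tau|\leq L$.

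\medskip
(ii) Choose a smooth function $\rho$ on $\R$ with $\rho(t)=|t|$ for $|t|\geq\eta$ and $0\leq\rho(t)\leq\eta$ for $|t|\leq\eta$.

\medskip
(iii) Choose $0<\epsilon\leq\eta$ and a smooth function $f$ on $\R$ such that $f=0$ on $(-\infty,0]$, $f''>0$ on $(0,\epsilon)$, $f'=L$ on $[\epsilon,\infty)$, and
\begin{equation}\label{eq:convex}
f''(r)>C\quad\hbox{whenever}\quad T_0\leq f'(r)\leq(1-\delta)L .
\end{equation}
To obtain $f$, take a smooth function $g$ equal to $0$ on $(-\infty,0]$ and to $L$ on $[1,\infty)$, with $g'>0$ on $(0,1)$. Then set $f'(r)=g(r/\epsilon)$ with $\epsilon$ small enough.

\medskip
For $0\leq\sigma\leq a$, define
$$h_\sigma(t)=f(\sigma-\rho(t)),\qquad H_\sigma=h_\sigma\circ K,$$
and extend $H_\sigma$ by zero. We have $H_0=0$ and $0\leq\partial_\sigma H_\sigma\leq L$. Moreover $0\leq H_\sigma\leq L\sigma$, and $H_\sigma$ is supported in $\{|K|\leq a\}$. By Proposition \ref{prop:selector}, the function
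$$u(\sigma)=e(H_\sigma)$$
is non-decreasing and Lipschitz, with $u(0)\geq0$ and $u>0$ on $Q$.

For $\sigma\in Q$, the contractible one-periodic orbits of $H_\sigma$ are of three kinds.

\medskip
\noindent\emph{First kind: the points where $H_\sigma=0$.} They are constant orbits, and the Hessian of $H_\sigma$ vanishes there. With the trivial capping they have action $0$ and $\mu_-=0$.

\medskip
\noindent\emph{Second kind: the orbits in $\{\sigma-\rho(K)\geq\epsilon\}$.} On this set $H_\sigma=H_a-L(a-\sigma)$ and $dH_\sigma=dH_a$. These orbits may be degenerate, but their actions lie in the closed set
$$\Sigma_\sigma=\Spec(H_a)-L(a-\sigma).$$

\medskip
\noindent\emph{Third kind: the orbits in $\{0<\sigma-\rho(K)<\epsilon\}$.} On such a level $t$ we have $\rho(t)>\eta$. Hence $\rho(t)=|t|$ and $t\in V$. These orbits are non-constant. With $r=\sigma-|t|$, they satisfy
\begin{equation}\label{eq:third}
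|\tau|=f'(r)\in[T_0,L),\qquad \kappa=f''(r)+b,\qquad \det(I-P)<0 .
\end{equation}

\begin{prop}\label{prop:generic}
For almost every $\sigma\in Q$, the following holds. All orbits of the third kind are transversally non-degenerate. If one of them has a capping of action $u(\sigma)$, then $u'(\sigma)=|\tau|$.
\end{prop}

\noindent Proof of Proposition \ref{prop:generic}:

By Section \ref{sec:parity}, the contractible closed orbits with $K(x)\in V$ and $|\tau|<L$ are covered, up to time shift, by countably many smooth families $(x_j(t),\tau_j(t))$. The orbits of the third kind correspond to zeros of the functions
$$G_j(\sigma,t)=h_\sigma'(t)-\tau_j(t)$$
in the open set $\{|t|>\eta,\ 0<\sigma-|t|<\epsilon\}$. There
$$\partial_\sigma G_j=-\sign(t)f''(\sigma-|t|)\neq0,$$
so the zero set of $G_j$ is a smooth curve. By \eqref{eq:period}, we have $\partial_tG_j=\kappa$. Thus the projection of this curve on the $\sigma$-axis is critical exactly where $\kappa=0$. Sard's theorem and Proposition \ref{prop:parity} give the first assertion.

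The remaining parts of these curves are countable unions of graphs over intervals in $\sigma$. Including the cappings, we obtain countably many smooth branches of capped orbits, with actions $\alpha_k(\sigma)$. Each orbit is a critical point of the action, so
$$\alpha_k'(\sigma)=\partial_\sigma h_\sigma(t)=f'(\sigma-|t|)=|\tau| .$$
Two locally Lipschitz functions have the same derivative almost everywhere on the set where they agree. Applying this to $u$ and to each $\alpha_k$ gives the second assertion. \qed

\section{Proof of Theorem \ref{thm:density}}

We keep the notation of Section \ref{sec:family}. The main step is the following estimate.

\begin{prop}\label{prop:speed}
For almost every $\sigma\in Q$, we have $u'(\sigma)\geq(1-\delta)L$.
\end{prop}

\noindent Proof of Proposition \ref{prop:speed}:

Consider first the set of $\sigma\in Q$ for which $u(\sigma)\in\Sigma_\sigma$. On this set, the Lipschitz function $u(\sigma)+L(a-\sigma)$ takes its values in the fixed null set $\Spec(H_a)$. Its derivative therefore vanishes almost everywhere on the set. That is, $u'=L$ almost everywhere there.

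Now let $\sigma\in Q$ satisfy Proposition \ref{prop:generic}, and suppose that $u(\sigma)\notin\Sigma_\sigma$. Choose a compact interval containing $u(\sigma)$ in its interior and disjoint from $\Sigma_\sigma$. No orbit of the second kind has its action in this interval.

The capped orbits of the third kind with action in the interval form a compact set. Indeed, a limit of such orbits is not of the second kind, because of its action. It is not of the first kind either, because $|\tau|\geq T_0$. Since these orbits are transversally non-degenerate, they form finitely many circles.

The actions of the orbits of the first kind form a discrete set. We may therefore shrink the interval to $[\alpha,\beta]$, with $\alpha<u(\sigma)<\beta$, so that it contains no point of $\Spec(H_\sigma)$ other than possibly $u(\sigma)$. By Proposition \ref{prop:selector},
$$E_{2n}^{(\alpha,\beta)}(H_\sigma)\neq0 .$$
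By (E3), some local group at action $u(\sigma)$ is non-zero in degree $2n$.

This group does not come from the orbits of the first kind. In cases (A) and (L) their action is $0$, whereas $u(\sigma)>0$. In case (P), a capping of positive action $m\lambda$ gives them the index
$$\mu_-=2m(n+1)>2n,$$
and (E3) excludes them.

The group therefore comes from a circle of the third kind. By (E4), this circle has $\mu_-=2n$, which is even. Since $\det(I-P)<0$, Proposition \ref{prop:parity} gives $\kappa<0$. By \eqref{eq:third},
$$f''(r)<-b\leq C\qquad\hbox{and}\qquad f'(r)=|\tau|\geq T_0 .$$
Condition \eqref{eq:convex} now forces $|\tau|>(1-\delta)L$. Finally, $u'(\sigma)=|\tau|$ by Proposition \ref{prop:generic}. \qed

\bigskip
\centerline{End of the proof of Theorem \ref{thm:density}}
\bigskip

Let $F$ be as in the statement, and fix $0<\delta<1$. Since $0$ is a density point of $B$, we can choose $a>0$ so small that $F=1$ on $\{|K|\leq a\}$ and that
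$$\{\sigma\in(0,a):\ \sigma\in B,\ -\sigma\in B\}$$
contains a compact set $Q$ of measure at least $(1-\delta)a$. Neither $a$ nor $Q$ depends on $L$.

For any $L>0$, construct the family $H_\sigma$. The function $u$ is non-decreasing and Lipschitz, and $u(0)\geq0$. Proposition \ref{prop:speed} thus gives
$$e(H_a)\geq\int_Qu'(\sigma)\,d\sigma\geq(1-\delta)^2La .$$
Since $H_a\leq La\,F$, it follows that
$$c(La\,F)\geq e(La\,F)\geq e(H_a)\geq(1-\delta)^2La .$$
As $L$ is arbitrary, $c(sF)\geq(1-\delta)^2s$ for all $s>0$. Letting $\delta$ tend to $0$ proves the inequality of the theorem.

If $M$ were displaceable, so would be a neighbourhood of $M$. Taking $F$ supported in this neighbourhood would contradict (S2).

Suppose finally that $W$ is closed. Let $H\in C^\infty(W)$ and $m<\min_MH$. Choose $0\leq F\leq1$ equal to $1$ near $M$ and supported in $\{H>m\}$. Put $k=\max(m-\min H,0)$, so that $H\geq\min H+kF$. Since $\zeta(F)\geq1$, property (S1) gives
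$$\zeta(H)\geq\min H+k\geq m .$$
Hence $M$ is heavy. \qed

\section{Proof of Theorem \ref{thm:anosov}}

Let $M$ be oriented Anosov and $\dim W=4$. For small $t$, the flow of $K$ identifies nothing new: identify $M_t$ with $M$ by a tubular neighbourhood. The vector field $Y|_{M_t}$ then becomes a $C^1$-small perturbation of $Y|_M$.

The Anosov property is $C^1$-open, and the invariant splitting depends continuously on the vector field \cite{KH}. So there is $t_0>0$ such that, for $|t|<t_0$, the level $M_t$ is Anosov and its unstable line bundle is isomorphic to $E^u$. In particular this bundle is orientable.

Let $(x,\tau)$ be a closed orbit on such a level. The flow preserves an orientation of the unstable line bundle, so $P$ acts on the unstable line at $x$ by a number $\Lambda>0$. Hyperbolicity gives $\Lambda\neq1$. Since $P$ is symplectic, its other eigenvalue is $\Lambda^{-1}$. Therefore
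$$\det(I-P)=2-\Lambda-\Lambda^{-1}<0 .$$
Thus $(-t_0,t_0)\subset B$, and $0$ is a density point of $B$. Assertion (1) follows from Theorem \ref{thm:density}.

In $\CP^2$, the set $B$ has measure zero by Corollary \ref{cor:almost}. It cannot contain an interval, and this proves assertion (2). \qed

\begin{rem}\label{rem:higher}
In dimension $2n$, a closed orbit of an oriented Anosov hypersurface satisfies $\sign\det(I-P)=(-1)^{n-1}$. The proof above therefore applies whenever $n$ is even. It uses the orientability of $E^u$ only along loops which are contractible in $W$.
\end{rem}

\end{document}
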